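\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatechar}{Theorem~\ref{thm:characterization}}
\newtheorem*{restatezeta}{Theorem~\ref{thm:zeta}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\nc}{N\!C}
\newcommand{\pnc}{\mathcal{N\!C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Krew}{\mathrm{Krew}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\seq}{\mathbf{s}}

\title{$k$-Indivisible Noncrossing Partitions by Pruning and Regrafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

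\begin{document}

\begin{abstract}
  M\"uhle, Nadeau and Williams characterized the $k$-indivisible noncrossing
  partitions by congruence conditions, and computed the cardinality and the
  zeta polynomial of the poset that they form.  We give short proofs of these
  results on the incidence tree of a factorization of a long cycle.  The
  characterization comes from pruning the leaves of this tree.  The
  enumeration comes from regrafting and recoloring one branch, and needs no
  generating function, summation identity or earlier counting formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical noncrossing partitions}
Place the points of $[N]\defs\{1,2,\ldots,N\}$ clockwise on a circle.  A
partition of $[N]$ is \defn{noncrossing} if the convex hulls of different
blocks never meet.  We identify such a partition with the permutation
$w\in\Sym_N$ whose cycles are the blocks, each read in increasing order.
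Permutations are composed from right to left, and fixed points count as cycles.
With $c_N\defs(1\;2\;\ldots\;N)$, the \defn{Kreweras complement} of $w$ is
$\Krew(w)\defs w^{-1}c_N$.

\subsection{$k$-Indivisible noncrossing partitions}
From now on $k$ and $n$ are positive integers, and
\[
  N\defs kn+1.
\]
Following M\"uhle, Nadeau and Williams~\cite{MNW}, we call $w\in\Sym_N$ a
\defn{$k$-indivisible noncrossing partition} if it is the product of an initial
segment of a shortest factorization of $c_N$ into $(k{+}1)$-cycles.  These
permutations form the set $\nc_{N;k}$.  A permutation is \defn{$1\bmod k$} if
each of its cycle lengths is congruent to $1$ modulo $k$.

The purpose of this note is to simplify the proofs of the three main theorems
of~\cite{MNW}.  The first two describe and count the elements of $\nc_{N;k}$.

\begin{theorem}[{\cite[Theorem~1.1]{MNW}}]\label{thm:characterization}
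  For $w\in\Sym_N$, each of these conditions implies the other two:
  \begin{enumerate}[\rm (i)]
    \item $w\in\nc_{N;k}$;
    \item $w$ is noncrossing, and both $w$ and $\Krew(w)$ are $1\bmod k$;
    \item $w$ is noncrossing and $1\bmod k$, and $j-i\equiv1\pmod k$ whenever
      $i<j$ are consecutive elements of a block of $w$.
  \end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{MNW}}]\label{thm:cardinality}
  We have
  \[
    \lvert\nc_{N;k}\rvert=\frac{2}{N+1}\binom{N+n}{n}.
  \]
\end{theorem}

\subsection{The $k$-indivisible noncrossing partition poset}
Refinement of partitions turns $\nc_{N;k}$ into a poset $\pnc_{N;k}$.  A
\defn{$q$-multichain} is a weakly increasing sequence of $q$ of its elements.
The third theorem gives the zeta polynomial of this poset, and its case $q=1$
is Theorem~\ref{thm:cardinality}.

\begin{theorem}[{\cite[Theorem~1.3]{MNW}}]\label{thm:zeta}
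  For every $q\geq1$, the $q$-multichains of $\pnc_{N;k}$ are counted by
  \[
    \frac{q+1}{Nq+1}\binom{Nq+n}{n}.
  \]
\end{theorem}

The case $k=2$ was treated earlier by M\"uhle and Nadeau~\cite{MN}.

\subsection{Pruning}
In Section~\ref{sec:characterization} we prove
Theorem~\ref{thm:characterization}.  The cycles of $w$ and $\Krew(w)$ fit
together into a tree, and we weight its edges by the gaps in these cycles.
Modulo $k$, condition (ii) says that the weights sum to zero at each vertex,
and condition (iii) says that each weight is zero.  On a tree these are the
same condition.

\subsection{Regrafting}
In Section~\ref{sec:enumeration} we prove Theorems~\ref{thm:cardinality}
and~\ref{thm:zeta}.  A $q$-multichain is a factorization of $c_N$ whose $q+1$
factors have $Nq+1$ cycles altogether.  A move adapted from Bernardi and
Morales~\cite{BM} shows that, once these cycles are numbered, every list of
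lengths occurs equally often.  The binomial coefficient in
Theorem~\ref{thm:zeta} is the number of admissible lists.  The factor in front
of it can be read off from the $q+1$ factorizations in which one factor is
$c_N$ and the others are trivial.

The only result that we quote is Biane's description of the classical
noncrossing partitions (Theorem~\ref{thm:biane}), which is also the starting
point of~\cite{MNW}.  Remarks~\ref{rem:history_characterization}
and~\ref{rem:history_enumeration} compare our arguments with the earlier ones.

\section{Preliminaries}

\subsection{Minimal factorizations}
If $w\in\Sym_N$ has $\cyc(w)$ cycles, then $\ell_1(w)\defs N-\cyc(w)$ is the
least number of transpositions with product $w$.  Every factorization
$w=v_1\cdots v_r$ into permutations therefore satisfies
$\ell_1(w)\leq\sum_j\ell_1(v_j)$.  We call it \defn{minimal} if equality holds.

\begin{theorem}[\cite{Biane}]\label{thm:biane}
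  A permutation $w\in\Sym_N$ is a noncrossing partition if and only if the
  factorization $c_N=w\cdot(w^{-1}c_N)$ is minimal.
\end{theorem}

If $w$ is noncrossing, then so is $v=\Krew(w)$, because $v^{-1}c_N$ is
conjugate to $w$.

\subsection{The incidence graph}
Let $v_1,\ldots,v_r\in\Sym_N$, and give the cycles of $v_j$ the \defn{color}
$j$.  The vertices of the \defn{incidence graph} $\Gamma(v_1,\ldots,v_r)$ are
the $N$ points and all the colored cycles, and each cycle is adjacent to the
points that it contains.  Thus every point has exactly one neighbor of each
color.  Figure~\ref{fig:trees} shows two examples.

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[x=1.3cm,y=.7cm,
      pnt/.style={circle,draw,inner sep=1.5pt,font=\small},
      one/.style={rectangle,draw,inner sep=2.5pt,font=\small},
      two/.style={rectangle,draw,fill=gray!35,inner sep=2.5pt,font=\small},
      wt/.style={midway,above,inner sep=2pt,font=\scriptsize}]
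    \node[two] (f1) at (1,1) {$(1)$};
    \node[two] (f5) at (1,-1) {$(5)$};
    \node[pnt] (p1) at (2,1) {$1$};
    \node[pnt] (p5) at (2,-1) {$5$};
    \node[one] (A) at (3,0) {$(1\;2\;5)$};
    \node[pnt] (p2) at (4,0) {$2$};
    \node[two] (C) at (5,0) {$(2\;3\;4)$};
    \node[pnt] (p3) at (6,1) {$3$};
    \node[pnt] (p4) at (6,-1) {$4$};
    \node[one] (f3) at (7,1) {$(3)$};
    \node[one] (f4) at (7,-1) {$(4)$};
    \draw (f1) -- (p1) node[wt]{$4$};
    \draw (f5) -- (p5) node[wt]{$4$};
    \draw (p1) -- (A) node[wt]{$0$};
    \draw (p5) -- (A) node[wt]{$0$};
    \draw (A) -- (p2) node[wt]{$2$};
    \draw (p2) -- (C) node[wt]{$2$};
    \draw (C) -- (p3) node[wt]{$0$};
    \draw (C) -- (p4) node[wt]{$0$};
    \draw (p3) -- (f3) node[wt]{$4$};
    \draw (p4) -- (f4) node[wt]{$4$};
    \node[two] (g5) at (0,-3.5) {$(5)$};
    \node[pnt] (q5) at (1,-3.5) {$5$};
    \node[one] (AA) at (2,-3.5) {$(1\;5)$};
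    \node[pnt] (q1) at (3,-3.5) {$1$};
    \node[two] (BB) at (4,-3.5) {$(1\;2)$};
    \node[pnt] (q2) at (5,-3.5) {$2$};
    \node[one] (CC) at (6,-3.5) {$(2\;3\;4)$};
    \node[pnt] (q3) at (7,-2.5) {$3$};
    \node[pnt] (q4) at (7,-4.5) {$4$};
    \node[two] (g3) at (8,-2.5) {$(3)$};
    \node[two] (g4) at (8,-4.5) {$(4)$};
    \draw (g5) -- (q5) -- (AA) -- (q1) -- (BB) -- (q2) -- (CC) -- (q3) -- (g3);
    \draw (CC) -- (q4) -- (g4);
  \end{tikzpicture}
  \caption{On top is $\Gamma(w,\Krew(w))$ for $w=(1\;2\;5)\in\nc_{5;2}$, with
    color $1$ in white, color $2$ in gray, and the edge weights of
    Section~\ref{sec:proof_characterization}.  Below is its image under the
    move of Proposition~\ref{prop:uniform}, for $A=(1\;2\;5)$ and $B=(1)$.}
  \label{fig:trees}
\end{figure}

The link between minimal factorizations and trees is
classical~\cite{Denes,GJ,BBLL}.  We prove the form that we need.

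\begin{lemma}\label{lem:forest}
  A factorization $w=v_1\cdots v_r$ is minimal if and only if
  $\Gamma(v_1,\ldots,v_r)$ is a forest.  In this case two points share a cycle
  of $w$ exactly when they share a component of the forest, and if every $v_j$
  is $1\bmod k$, then so is $w$.
\end{lemma}

\begin{proof}
  Split each $v_j$ into its disjoint cycles.  Starting from the identity and
  from $N$ isolated points, we build the product and the graph together, one
  cycle at a time.  Let $u$ be the current product and let
  $z=(x_1\;\ldots\;x_m)$ be the next cycle.  At most $m$ cycles of $u$ meet
  $z$, and the others remain cycles of $uz$.  Hence
  $\ell_1(uz)\leq\ell_1(u)+m-1$, and equality forces the $x_i$ to lie in $m$
  different cycles of $u$.  If they do, write these cycles as
  $(\seq_1),\ldots,(\seq_m)$, where the sequence $\seq_i$ ends in $x_i$.  In
  $uz$ they become the single cycle $(\seq_1\;\ldots\;\seq_m)$, so equality
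  holds.  Call such a step a \defn{join}.  The factorization is thus minimal if
  and only if every step is a join.

  As long as only joins have occurred, the cycles of $u$ match the components
  of the current graph, so the next step is a join exactly when it closes no
  circuit.  This proves all but the last assertion.  That one holds because
  joining $m\equiv1$ cycles of lengths $\equiv1$ gives a cycle of length
  $\equiv1\pmod k$.
\end{proof}

\subsection{$k$-Absolute order}
Let $\ell_k(w)$ be the least number of $(k{+}1)$-cycles with product $w$, or
$\infty$ if $w$ is not such a product.  Write $u\leq_k w$ if
$\ell_k(u)+\ell_k(u^{-1}w)=\ell_k(w)<\infty$.  By definition,
$\nc_{N;k}=\{w\mid w\leq_k c_N\}$.

The next two lemmas translate $\leq_k$ into the language of minimal
factorizations.  They are versions of \cite[Lemmas~2.2 and~4.4]{MNW}.

\begin{lemma}\label{lem:length}
  We have $k\ell_k(w)\geq\ell_1(w)$, with equality if and only if $w$ is
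  $1\bmod k$.  In particular, $\ell_k(c_N)=n$.
\end{lemma}

\begin{proof}
  The inequality holds since $\ell_1(t)=k$ for every $(k{+}1)$-cycle $t$.  If it
  is an equality, then a shortest factorization of $w$ into $(k{+}1)$-cycles is
  minimal, and $w$ is $1\bmod k$ by Lemma~\ref{lem:forest}.  Conversely, if $w$
  is $1\bmod k$, then applying
  \[
    (a_0\;\ldots\;a_{sk})=(a_0\;\ldots\;a_k)(a_k\;\ldots\;a_{2k})\cdots
    (a_{(s-1)k}\;\ldots\;a_{sk})
  \]
  to each of its cycles gives a factorization with $\ell_1(w)/k$ factors.
\end{proof}

\begin{lemma}\label{lem:chains}
  Let $w_1,\ldots,w_q\in\Sym_N$, and put $w_0=\id$, $w_{q+1}=c_N$ and
  $v_j=w_{j-1}^{-1}w_j$.  Then $w_1\leq_k\cdots\leq_k w_q\leq_k c_N$ if and only
  if the factorization $c_N=v_1\cdots v_{q+1}$ is minimal and all its factors
  are $1\bmod k$.
\end{lemma}

\begin{proof}
  The first condition asks for equality in each of the inequalities
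  $\ell_k(w_j)\leq\ell_k(w_{j-1})+\ell_k(v_j)$, which amounts to
  $\sum_j\ell_k(v_j)=n$.  In other words, it asks for equality twice in
  \[
    \sum_j k\ell_k(v_j)\;\geq\;\sum_j\ell_1(v_j)\;\geq\;\ell_1(c_N)=kn.
  \]
  By Lemma~\ref{lem:length}, this is the second condition.
\end{proof}

\section{$k$-Indivisible noncrossing partitions}\label{sec:characterization}

\subsection{Combinatorial characterization}\label{sec:proof_characterization}
For $x,y\in[N]$, let the \defn{gap} $g(x,y)\in\{0,\ldots,N-1\}$ be the residue
of $y-x-1$ modulo $N$.  It counts the points strictly between $x$ and $y$ in
clockwise direction, where we make a full turn if $x=y$.

\begin{restatechar}
  For $w\in\Sym_N$, each of these conditions implies the other two:
  \begin{enumerate}[\rm (i)]
    \item $w\in\nc_{N;k}$;
    \item $w$ is noncrossing, and both $w$ and $\Krew(w)$ are $1\bmod k$;
    \item $w$ is noncrossing and $1\bmod k$, and $j-i\equiv1\pmod k$ whenever
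      $i<j$ are consecutive elements of a block of $w$.
  \end{enumerate}
\end{restatechar}

\begin{proof}
  $\mathrm{(i)}\iff\mathrm{(ii)}$.  In view of Theorem~\ref{thm:biane}, this is
  Lemma~\ref{lem:chains} for $q=1$.\smallskip

  $\mathrm{(ii)}\iff\mathrm{(iii)}$.  Let $w$ be noncrossing and let
  $v=\Krew(w)$, so that $\Gamma(w,v)$ is a tree by Lemma~\ref{lem:forest}.  At
  each point $x$, give the edge to the cycle of $w$ the weight $g(x,w(x))$, and
  the edge to the cycle of $v$ the weight $g(v^{-1}(x),x)$.
  \begin{itemize}
    \item \emph{At a point $x$ the weights sum to $N-1=kn$.}  Indeed,
      $v^{-1}(x)\equiv w(x)-1\pmod N$, so the sum is congruent to $-1$ modulo
      $N$, and it lies between $0$ and $2N-2$.
    \item \emph{At a cycle of length $m$ the weights sum to $N-m$.}  Indeed, the
      cycle is increasing, so its gaps count each point outside it once.
  \end{itemize}
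  Hence (ii) holds if and only if $k$ divides the sum at every vertex.  This
  happens if and only if $k$ divides every weight: the sum at a leaf is the
  weight of its only edge, and we may delete that leaf and repeat.

  Since the two weights at a point sum to $kn$, it is enough to test the weights
  at the cycles $(a_1<\cdots<a_m)$ of $w$.  These are the numbers
  $a_{s+1}-a_s-1$ for $s<m$, together with one more that brings the total to
  $N-m$.  They are all divisible by $k$ exactly when (iii) holds.
\end{proof}

\begin{remark}\label{rem:history_characterization}
  In \cite{MNW}, the implication $\mathrm{(i)}\Rightarrow\mathrm{(ii)}$ is
  obtained by comparing lengths, as it is here.  An induction over nested
  blocks then gives $\mathrm{(ii)}\Rightarrow\mathrm{(iii)}$, and a second
  induction, which constructs a chain of covers from $w$ to $c_N$, gives
  $\mathrm{(iii)}\Rightarrow\mathrm{(i)}$.  The tree of $w$ and $\Krew(w)$
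  appears there only afterwards, for enumeration.  Ehrenborg and
  Hetyei~\cite{EH} take (ii) as their definition.  They restate (iii) in terms
  of cyclic gaps, and note that its equivalence with (ii) can also be deduced
  from their structural results.
\end{remark}

\subsection{The refinement order}
We check that $\leq_k$ is the order of $\pnc_{N;k}$; compare
\cite[Corollary~3.5]{MNW}.

\begin{corollary}\label{cor:refinement}
  For $u,w\in\nc_{N;k}$, we have $u\leq_k w$ if and only if $u$ refines $w$.
\end{corollary}

\begin{proof}
  If $u\leq_k w$, then $\Gamma(u,u^{-1}w,w^{-1}c_N)$ is a forest by
  Lemmas~\ref{lem:chains} and~\ref{lem:forest}.  So is its subgraph
  $\Gamma(u,u^{-1}w)$, whose components therefore give the blocks of $w$.  Each
  block of $u$ lies in one component.

  Conversely, let $u$ refine $w$, and let $(a_1<\cdots<a_m)$ be a cycle of $w$
  with $m>1$.  By (iii) we have $m\equiv1$ and $a_t-a_s\equiv t-s\pmod k$.
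  Renaming $a_s$ as $s$ thus turns this cycle into $c_m$, and turns the
  restriction of $u$ into a permutation of $[m]$ that satisfies (iii), hence
  (ii).  So the factorization $w=u\cdot(u^{-1}w)$ is minimal with $1\bmod k$
  factors on each block of $w$, and therefore on $[N]$.  Now
  Lemma~\ref{lem:length} gives $u\leq_k w$.
\end{proof}

\section{Enumerative properties}\label{sec:enumeration}

\subsection{Numbered cacti}
Fix $q\geq1$, and read colors modulo $q+1$.  A \defn{cactus} is a tuple
$(v_1,\ldots,v_{q+1})$ of permutations of $[N]$ whose incidence graph is a tree.
By Lemma~\ref{lem:forest}, the cacti are the minimal factorizations of all the
$N$-cycles into $q+1$ factors.  The tree has $(q+1)N$ edges and so $(q+1)N+1$
vertices, of which $N$ are points.  Every cactus therefore has
\[
  M\defs Nq+1
\]
cycles.  A \defn{numbered cactus} is a cactus together with a numbering of its
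cycles by $1,\ldots,M$, without regard to color.  Its \defn{type} is the list
$(d_1,\ldots,d_M)$ of their lengths.

\begin{proposition}\label{prop:uniform}
  Every list of $M$ positive integers with sum $(q+1)N$ is the type of exactly
  $(q+1)\,(N-1)!\,(M-1)!$ numbered cacti.
\end{proposition}

\begin{proof}
  For the list $(N,1,\ldots,1)$ we choose an $N$-cycle, its color, and a
  numbering of the $M-1$ fixed points of the other $q$ factors, which gives the
  stated number.  It remains to show that the count does not change when an
  entry $d_i\geq2$ is lowered by one and another entry $d_j$ is raised by one.

  Take a numbered cactus of type $(d_1,\ldots,d_M)$.  Let $A$ and $B$ be its
  cycles numbered $i$ and $j$, and let $\alpha$ and $\beta$ be their colors.
  Write the path between them in the tree as $A,a,\ldots,b,B$, where the points
  $a$ and $b$ may coincide, and let $x\neq a$ be the successor of $a$ in $A$.
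  Deleting the edge between $A$ and $x$ cuts off a branch $S$ that contains $x$
  and is disjoint from the path.  In particular, $x$ does not belong to $B$.
  Keeping the numbering, we make the following move (see
  Figure~\ref{fig:trees}):
  \begin{quote}
    \emph{Remove $x$ from $A$, insert it into $B$ directly after $b$, and add
    $\beta-\alpha$ to the color of every cycle in $S$.}
  \end{quote}

  The new graph is a tree, since $S$ has merely been reattached to $B$.  A point
  other than $x$ has either all or none of its neighbors in $S$, so it still
  lies in one cycle of each color.  The neighbors of $x$ in $S$ carried every
  color except $\alpha$; they now carry every color except $\beta$, which is
  supplied by $B$.  Hence the cycles of each color again form a permutation of
  $[N]$, and we have a numbered cactus of the new type.

  The path from $A$ to $B$ is unchanged, and $x$ is now the successor of $b$.
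  So the move with $i$ and $j$ exchanged cuts off the same branch, puts $x$ back
  after $a$, and restores the colors.  By symmetry, the two moves are mutually
  inverse bijections.
\end{proof}

\subsection{Zeta polynomial and cardinality}

\begin{restatezeta}
  For every $q\geq1$, the $q$-multichains of $\pnc_{N;k}$ are counted by
  \[
    \frac{q+1}{Nq+1}\binom{Nq+n}{n}.
  \]
\end{restatezeta}

\begin{proof}
  By Corollary~\ref{cor:refinement} and Lemma~\ref{lem:chains}, we must count
  the cacti with product $c_N$ whose factors are $1\bmod k$.  Since
  $(q+1)N-M=kn$, the admissible types are $(1+ke_1,\ldots,1+ke_M)$, where the
  $e_i$ are nonnegative integers with sum $n$.  There are $\binom{M-1+n}{n}$ of
  them.  Every cactus has $M!$ numberings, and relabeling the points shows that
  each of the $(N-1)!$ cycles of length $N$ occurs equally often as the
  product.  By Proposition~\ref{prop:uniform}, the required number is
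  \[
    \binom{M-1+n}{n}\,\frac{(q+1)\,(N-1)!\,(M-1)!}{M!\,(N-1)!}
    =\frac{q+1}{Nq+1}\binom{Nq+n}{n}.\qedhere
  \]
\end{proof}

Taking $q=1$ proves Theorem~\ref{thm:cardinality}.

\begin{remark}\label{rem:history_enumeration}
  The proof of Theorem~\ref{thm:zeta} in \cite{MNW} quotes the formula of
  Goulden and Jackson~\cite{GJ} for minimal factorizations with prescribed cycle
  types, in the form of \cite[Theorem~5]{KM}.  It sums this formula over cycle
  types with a multinomial identity, and then over the ranks in the multichain
  with a convolution identity for Raney numbers.  (That route also counts
  multichains with prescribed ranks, a refinement that we neither use nor
  reprove.)  Theorem~\ref{thm:cardinality} has further proofs, by pairs of plane
  trees in \cite{MNW} and by functional equations in \cite{EH}.

  Two of our ideas are borrowed.  Factoring all $N$-cycles at once and dividing
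  by $(N-1)!$ goes back to D\'enes~\cite{Denes}.  Regrafting next to the path
  between two vertices, until only a star is left to count, is the method by
  which Bernardi and Morales~\cite{BM} reprove the Goulden--Jackson formula.
  What we add to it is the shift of the colors along the branch.  With this
  shift a single move applies to any two cycles of any cactus.  The cycle types
  of the individual factors then never have to be recorded, and so neither that
  formula nor the two summations are needed.
\end{remark}

\section{An open problem}

The last section of \cite{MNW} conjectures a zeta polynomial for an analogue of
$\pnc_{N;k}$ in type $B$.  Can that formula be derived from a version of
Proposition~\ref{prop:uniform} for centrally symmetric cacti?

\begin{thebibliography}{9}

\bibitem{BM}
O.~Bernardi and A.~H.~Morales, \emph{Counting trees using symmetries},
J. Combin. Theory Ser.~A \textbf{123} (2014), 104--122.

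\bibitem{Biane}
P.~Biane, \emph{Some properties of crossings and partitions},
Discrete Math. \textbf{175} (1997), 41--53.

\bibitem{BBLL}
M.~B\'ona, M.~Bousquet, G.~Labelle, and P.~Leroux, \emph{Enumeration of $m$-ary
cacti}, Adv. in Appl. Math. \textbf{24} (2000), 22--56.

\bibitem{Denes}
J.~D\'enes, \emph{The representation of a permutation as the product of a
minimal number of transpositions, and its connection with the theory of graphs},
Publ. Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959), 63--70.

\bibitem{EH}
R.~Ehrenborg and G.~Hetyei, \emph{On the structure of the $d$-indivisible
noncrossing partition posets} (2024), arXiv:2407.08577.

\bibitem{GJ}
I.~P.~Goulden and D.~M.~Jackson, \emph{The combinatorial relationship between
trees, cacti and certain connection coefficients for the symmetric group},
European J. Combin. \textbf{13} (1992), 357--365.

\bibitem{KM}
C.~Krattenthaler and T.~W.~M\"uller, \emph{Decomposition numbers for finite
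Coxeter groups and generalised non-crossing partitions},
Trans. Amer. Math. Soc. \textbf{362} (2010), 2723--2787.

\bibitem{MN}
H.~M\"uhle and P.~Nadeau, \emph{A poset structure on the alternating group
generated by $3$-cycles}, Algebr. Comb. \textbf{2} (2019), 1285--1310.

\bibitem{MNW}
H.~M\"uhle, P.~Nadeau, and N.~Williams, \emph{$k$-Indivisible noncrossing
partitions}, S\'em. Lothar. Combin. \textbf{81} (2020), Article B81d;
arXiv:1904.05573.

\end{thebibliography}

\end{document}
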